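# Localization lengths and phase diagram of the random spring lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transfer matrix method classifies the vibrations of a disordered lattice by how the localization length $\xi_W$ of a bar grows with its width $W$. For a three-dimensional lattice with random springs, Gat and Olami reported an anomalous phase in which $\xi_W\sim W^\beta$ with $0<\beta<1$. We prove that this is impossible when the springs have a bounded density. In every dimension $d\ge2$, at every frequency and every disorder strength, either $\xi_W$ stays bounded or $\xi_W\ge We^{-C\sqrt{\log W}}$. In the first case a single finite-size length $L$ determines it: $\xi_W=L^{1+o(1)}$ for all $W\ge3L$. For an arbitrary distribution, including a binary one, the same alternative holds at almost every frequency once the springs are perturbed by noise, which may be as small as $\exp(-W^{o(1)})$.

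## 1 Introduction

Disorder can localize waves, and much of what is believed about the resulting phase diagrams comes from transfer matrices [1]. One computes the localization length $\xi_W$ of a long bar and follows it as the width grows. It is expected to saturate in an insulator, to grow like $W$ at a critical point, and to grow like the cross section in a conductor. The method itself does not exclude other behavior.

Gat and Olami [2] applied it to scalar vibrations with random springs, a simple model of a glass. For binary springs in three dimensions and $W\le16$, they found $\xi_W\sim W^\beta$, with $\beta$ as low as $0.71$, in the window $0.96\le\omega^2\le1.1$. They concluded that the transition splits in two, with a sub-exponentially localized phase in between, and that an additional length scale is present. Simulations with other distributions found an ordinary Anderson transition [3]. Data at small widths cannot settle the asymptotic question.

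The closest rigorous results concern disorder averages. Sufficiently fast power-law decay of a fractional moment of the Green's function implies exponential decay [4], and slow averaged transport implies localization [5]. These results give no lower bound on $\xi_W$. An average may be dominated by rare conducting samples, whereas a long bar must pass through typical ones. Existing estimates on $\xi_W$ are upper bounds [6] or weak-disorder expansions at fixed width [7]. The recent preprints [8] determine the spectral type of the Anderson model in two dimensions, and on an interval at weak disorder in higher dimensions. The question here concerns all frequencies, including those at a transition.

We show that a frequency which is not exponentially localized has $\xi_W\ge W^{1-o(1)}$. The exponent one is the value expected at a critical point. We know of no earlier bound of this kind. The unperturbed binary distribution is only partly covered, as explained in section 4.

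The proof treats $-\log|G|$, where $G$ is the Green's function, as a passage time. The main step shows that a long passage time produces many disjoint barriers, each certified by its own springs. Reimer's inequality [9] then turns an unlikely connection into a very likely one at moderate cost. We join these connections by a recursion over scales, modelled on L. Chayes's bound for critical first-passage percolation [10]. Kesten noted that Chayes's argument gives $e^{C\sqrt{\log n}}$ in that setting [11]. On the localized side we use multiscale analysis [12].

Section 2 defines the model, states the results and relates the Lyapunov exponents to the Green's function. Section 3 treats the phases in turn. Section 4 draws the consequences for the conductance and for binary springs.

## 2 The random spring model and its localization lengths

A vibration of frequency $\omega>0$ on a cubic lattice in $d\ge2$ dimensions satisfies
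$$\omega^2\phi(x)=(H\phi)(x):=\sum_{y\sim x}k_{xy}\,[\phi(x)-\phi(y)].$$
The springs are independent, with a common law $\nu$ on an interval $[k_-,k_+]\subset(0,\infty)$.

The bar $\mathbb Z\times(\mathbb Z/W\mathbb Z)^{d-1}$, $W\ge3$, has $m=W^{d-1}$ sites per layer. Let $v_t$ be the displacement in layer $t$ and $H_t$ the Laplacian of the springs within that layer. Let $K_t$ be the diagonal matrix of springs between layers $t$ and $t+1$, and put $p_t=K_t(v_{t+1}-v_t)$. Then
$$p_t=p_{t-1}+(H_t-\omega^2)v_t,\qquad v_{t+1}=v_t+K_t^{-1}p_t .\tag{1}$$
These symplectic transfer matrices differ from those of [2] by a bounded change of variables. Their Lyapunov exponents are $\pm\gamma_j$, with $\gamma_1\ge\dots\ge\gamma_m\ge0$, and $\xi_W=1/\gamma_m$.

We compare $\xi_W$ with a length $L(\omega)\in\mathbb N\cup\{\infty\}$, defined precisely below. It is the first size at which a cube is very likely to be insulating.

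**Theorem 1.** *Let $\nu$ have a bounded density and let $I\subset(0,\infty)$ be a compact interval. There is a constant $C$ such that, for all $\omega\in I$ and $W\ge3$, with $\lambda=\min(W,L(\omega))$,*
$$\xi_W\ge\lambda\,e^{-C\sqrt{\log\lambda}},\tag{2}$$
$$\xi_W\le L(\omega)\qquad\text{if }W\ge3L(\omega).\tag{3}$$

For a general law we allow perturbed springs $k_e+\varepsilon U_e$, where $0\le\varepsilon\le1$ and the $U_e$ are independent and uniform on $[0,1]$. A superscript $\varepsilon$ refers to these springs. The length $L$ always refers to the unperturbed ones.

**Theorem 2.** *Let $\nu$ be arbitrary. For almost every $\omega$, one of the following holds for all large $W$.*

1. *$L<\infty$, and $\xi^\varepsilon_W\le L$ whenever $0\le\varepsilon\le W^{-220d}$.*
2. *$L=\infty$, and $\xi^\varepsilon_W\ge We^{-C\sqrt{\log W}}/\log(1/\varepsilon)$ whenever $0<\varepsilon\le W^{-220d}$.*

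Constants $C,c>0$ may depend on $d$, $\nu$ and $I$ (in Theorem 2, on $\omega$). They never depend on $W$, $L$ or $\varepsilon$.

### Forces as variables

All lattices below are products of lines and cycles. We identify edges with their midpoints and use the maximum norm for distances. Two edges are *adjacent* if they share a vertex.

Let $B$ be the incidence matrix, with edges oriented along the axes, and let $K=\operatorname{diag}(k_e)$, so that $H=B^{\mathsf T}KB$. The forces $\sigma=KB\phi$ satisfy $A\sigma=0$, where
$$A=M+V,\qquad M=BB^{\mathsf T},\qquad V_e=-\omega^2/k_e .$$
Off the diagonal, $M(e,f)=\pm1$ for adjacent edges and $M(e,f)=0$ otherwise. Thus $A$ is an Anderson Hamiltonian on the edges.

For a finite edge set $\Lambda$, let $A_\Lambda$ be the restriction of $A$ and put $G_\Lambda=A_\Lambda^{-1}$, with $\|G_\Lambda\|=\infty$ if $A_\Lambda$ is singular. Let $\mathcal G_\Lambda=(H_\Lambda-\omega^2)^{-1}$ be the Green's function of the network made of the springs in $\Lambda$ alone. Direct multiplication gives, with $B$ and $K$ restricted to $\Lambda$,
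$$\omega^2\mathcal G_\Lambda=B^{\mathsf T}G_\Lambda B-1,\qquad \omega^2G_\Lambda=KB\mathcal G_\Lambda B^{\mathsf T}K-K.\tag{4}$$
Lattice symmetries act by signed permutations, so they preserve the joint law of the entries $|G(u,v)|$.

For $U\subset\Lambda$, let $\partial U$ be the set of edges of $\Lambda$, inside or outside $U$, that are adjacent to an edge on the other side. If $A_\Lambda\sigma=f$ on $U$, with $f$ supported in $U$, then
$$1_U\sigma=G_\Lambda f+G_\Lambda[M,1_U]\sigma,\qquad \|[M,1_U]\sigma\|\le C\|1_{\partial U}\sigma\|,\tag{5}$$
$$\sigma|_U=G_Uf-G_UM_{U,U^c}\,\sigma|_{U^c}.\tag{6}$$
Here $\sigma$ may come from another lattice that agrees with $\Lambda$ on $U\cup\partial U$.

### Averaging over a few springs

Suppose that $V_e$ has a density bounded by $\varrho\ge1$. We can take $\varrho=C$ in Theorem 1, and $\varrho=C/\varepsilon$ for perturbed springs.

We use Wegner's estimate [13]: if $M_0$ is a fixed real symmetric $n\times n$ matrix, then $\mathbb P(\|(M_0+V)^{-1}\|>1/\eta)\le C\varrho n\eta$.

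We also use an elementary fact. Let $P$ be a polynomial that is affine in each $V_e$. Suppose the coefficient of $\prod_{e\in J}V_e$ is a constant $p\neq0$, independent of the remaining variables. Integrating one variable at a time gives
$$\mathbb P\big(|P|<|p|\eta^{|J|}\big)\le2\varrho|J|\eta,\qquad \mathbb E\log|P|\ge\log|p|-|J|\log(2e\varrho).\tag{7}$$

**Lemma 1.** *Let $G=G_\Lambda$ and $0<\eta\le\frac12$. Uniformly in $\Lambda$:*

1. *$\mathbb P(\|1_JG1_J\|>1/\eta)\le C\varrho|J|\eta$ for $J\subset\Lambda$.*
2. *$\mathbb P(|G(u,w)|<\eta|G(u,v)G(v,w)|)\le8\varrho\eta$ for distinct $u,v,w$.*
3. *$\mathbb P(|G(u,v)|<\eta^{C})\le C\varrho\eta$ for adjacent $u,v$.*

*Proof.* For part 1, condition on the springs outside $J$ and apply Wegner's estimate to the Schur complement.

For part 2, condition on all springs except $v$. The Schur formula gives
$$G(u,v)=\frac{\alpha_1}{s},\qquad G(v,w)=\frac{\alpha_2}{s},\qquad G(u,w)=\alpha_0+\frac{\alpha_1\alpha_2}{s},$$
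where $s=V_v-\text{const}$ and the $\alpha_i$ are constants. We may assume $\alpha_1\alpha_2\neq0$. With $\theta=\alpha_0/(\alpha_1\alpha_2)$, the event is $|s(1+\theta s)|<\eta$. It forces $|s|<2\eta$ if $|\theta s|\le\frac12$, and $|s+1/\theta|<2\eta$ otherwise.

For part 3, let $F$ consist of $u,v$ and their neighbors in $\Lambda$, so that $|F|\le8d$. Then $G_{FF}=Z^{-1}$, where
$$Z=A_F-M_{F,F^c}G_{F^c}M_{F^c,F}.$$
The last term is independent of $V_F$ and vanishes in the rows and columns $u,v$. By part 1, $|\det Z|\le(C/\eta)^{8d}$ except with probability $C\varrho\eta$. In the $(u,v)$ cofactor of $Z$, the coefficient of $\prod_{e\in F\setminus\{u,v\}}V_e$ is $\pm1$. Now apply (7). ∎

### The finite-size length

The *ball* $Q_r(x)$ consists of the edges within distance $r$ of the vertex $x$, and $Q_r=Q_r(0)$. Its *rim* consists of its edges at distance more than $r-1$ from $x$.

Call $\omega$ *regular* if there is $r_0$ such that every ball $Q$ of integer radius $r\ge r_0$, in $\mathbb Z^d$ or in any bar, satisfies
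$$\mathbb P(\|G^0_Q\|>r^{7d})\le r^{-4d}.\tag{8}$$
With a bounded density every frequency is regular, with $r_0$ uniform on $I$.

For any $\nu$, almost every frequency is regular. Indeed, $\|G^0_Q\|>r^{7d}$ requires $\omega^2$ to lie within $k_+r^{-7d}$ of an eigenvalue of $K^{1/2}M_QK^{1/2}$. By Fubini's theorem and Markov's inequality, (8) fails on a set of $\omega^2$ of measure at most $Cr^{-2d}$. There are $O(r)$ shapes of balls of radius $r$, so the Borel–Cantelli lemma applies.

From now on $\omega$ is regular, and $r_0$ is enlarged as needed. For every $\varepsilon\in[0,1]$,
$$\mathbb P(\|G^\varepsilon_Q\|>r^{14d})\le r^{-4d}.\tag{9}$$
This follows from (8) and the resolvent identity when $\varepsilon\le cr^{-7d}$, and from Wegner's estimate otherwise. If $\varepsilon\le r^{-220d}$, the resolvent identity also gives, except with probability $r^{-4d}$,
$$\|G^\varepsilon_Q\|\le2r^{7d},\qquad\|G^\varepsilon_Q-G^0_Q\|\le\tfrac12r^{-200d}.\tag{10}$$

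Call $Q_r\subset\mathbb Z^d$ *insulating* if $|G^0_{Q_r}(u,v)|\le r^{-200d}$ for all $u\in Q_{r/24}$ and all $v$ in the rim. Define
$$L(\omega)=\min\{r\ge r_0:\ \mathbb P(Q_r\text{ is insulating})\ge1-\delta\},$$
where $r$ is an integer and $\min\emptyset=\infty$. The constant $\delta=\delta(d)>0$ is chosen in section 3.1, and we take $r_0^{-4d}\le\delta/2$. Lengths of this type were introduced in [14].

### Lyapunov exponents from finite segments

For $N\ge2$, let $\Lambda_N$ be the set of edges with both endpoints in layers $1,\dots,N$. Write $\mathcal G=\mathcal G_{\Lambda_N}$ in blocks indexed by layers, and put $S_N=\mathcal G_{1N}$.

Let $\Phi_N$ be the map $(v_1,p_0)\mapsto(v_N,p_N)$ defined by (1), and let $s_m(\Phi_N)$ be its $m$-th largest singular value. The quantity $N^{-1}\log s_m(\Phi_N)$ is bounded by $C$ and converges almost surely to $\gamma_m$.

**Lemma 2.** *Whenever $G_{\Lambda_N}$ exists,*
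$$\big|\log s_m(\Phi_N)+\log\|S_N\|\big|\le C\log(2+\|G_{\Lambda_N}\|).\tag{11}$$
*If $V_e$ has density at most $\varrho$ and $a_N=-\mathbb E\log\|S_N\|$, then*
$$\frac1{\xi_W}=\lim_{n\to\infty}\frac{a_n}n\le\frac{a_N+Cm\log(\varrho m)}{N+1}.\tag{12}$$

*Proof.* A solution of (1) is the response of the segment to the forces $-p_0$ and $p_N$ at its ends. Hence
$$v_1+\mathcal G_{11}p_0=S_Np_N,\qquad v_N-\mathcal G_{NN}p_N=-S_N^{\mathsf T}p_0 .$$
The matrix $S_N$ is invertible, since $p_0=v_1=0$ implies $p_N=0$. So $\Phi_N$ equals $\operatorname{diag}(S_N^{-1},-S_N^{\mathsf T})$ up to two factors which, with their inverses, have norm at most $C(1+\|\mathcal G\|)$.

The $m$-th singular value of this block diagonal matrix is $1/\|S_N\|$ if $\|S_N\|\le1$. Otherwise it lies between $1$ and $\|S_N\|$. This proves (11), and Lemma 1(1) then gives the limit in (12).

For the inequality in (12), it suffices by subadditivity to show
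$$a_{N+N'+1}\le a_N+a_{N'}+Cm\log(\varrho m).$$
Join two independent segments through one extra layer. Let $F$ be the set of edges touching that layer, and let $F_l,F_r\subset F$ be those leading to the left and right segments. By (4) and the Schur formula,
$$S_{N+N'+1}=\pm\,\omega^2S_N\,(Z^{-1})_{F_lF_r}\,S'_{N'},\qquad Z=A_F+\Sigma.$$
Here $\Sigma$ is independent of $V_F$ and is supported on $F_l\times F_l$ and $F_r\times F_r$. Taking top singular vectors gives unit vectors $a$ on $F_l$ and $b$ on $F_r$, independent of $V_F$, such that
$$\|S_{N+N'+1}\|\ge\omega^2\|S_N\|\,\|S'_{N'}\|\,\frac{|\langle a,\operatorname{adj}(Z)b\rangle|}{|\det Z|}.$$

By Lemma 1(1), $\mathbb E\log|\det Z|\le Cm\log(\varrho m)$. For the numerator, choose $e_l\in F_l$ and $e_r\in F_r$ with $|a(e_l)b(e_r)|\ge1/m$. Join them by a self-avoiding path in the extra layer, and let $\pi$ be the resulting edge set, including $e_l$ and $e_r$.

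The matrix $Z_{\pi\pi}$ is tridiagonal with off-diagonal entries $\pm1$. Therefore the coefficient of $\prod_{e\in F\setminus\pi}V_e$ in $\langle a,\operatorname{adj}(Z)b\rangle$ is $\pm a(e_l)b(e_r)$. Estimate (7) completes the proof. ∎

## 3 Transport properties of the bar

We first treat widths above $3L$ and prove the upper bounds. We then show that waves propagate almost freely on all scales below $L$, which gives the lower bounds.

### 3.1 The normal localized phase

Suppose $L<\infty$. We work in $\mathbb Z^d$ with $\varepsilon=0$, or in a bar with $W\ge3L$ and $0\le\varepsilon\le W^{-220d}$. Define
$$b_i=24\cdot2^i,\qquad R_0=L,\qquad R_{i+1}=b_{i+1}R_i,$$
$$h_0=192d\log L,\qquad h_{i+1}=b_{i+1}\Big(1-\frac6{b_i}\Big)(h_i-16d\log R_{i+1}).$$
We have $\prod_i(1-6/b_i)\ge\frac12$ and $\sum_i(\log R_{i+1})/R_i\le2(\log L)/L$. By induction,
$$h_i\ge64d\,R_i\frac{\log L}L\ge32d\log R_{i+1}.\tag{13}$$

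The *core* of $Q_{R_i}(x)$ is $Q_{R_i/b_i}(x)$. Call the ball *good* if its Green's function is at most $e^{-h_i}$ between the core and the rim. Let $q_i$ be the probability that it is not good.

**Lemma 3.** *If $\delta$ is small enough, depending only on $d$, then $q_i\le2\delta\,16^{-di}$ for all $i$.*

*Proof.* For $i=0$ this follows from the definition of $L$ and (10).

For the induction step write $r=R_i$, $R=R_{i+1}$, $s=r/b_i$ and $\rho=r+2s$. Cover $Q_{R-3r}$ by the cores of at most $C_14^{di}$ balls of radius $r$, with centers $|x|\le R-2r$ and $C_1=C_1(d)$.

Assume that $\|G_{Q_R}\|\le R^{14d}$ and that no two disjoint balls of the family both fail to be good. The norms $|x|$ of the bad centers then lie in an interval of length $2r$.

Fix $v$ in the rim of $Q_R$, and put $\psi=G_{Q_R}\delta_v$ and $\Psi(t)=\max_{Q_t}|\psi|$. Let $r\le t\le R-4r$. By (5),
$$\Psi(t)\le CR^{d/2+14d}\max_{\partial Q_t}|\psi|.$$
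Unless $t$ lies in one interval of length $2r+2s+2<2\rho$, every edge of $\partial Q_t$ is in the core of a good ball. In that case (6) gives
$$\Psi(t)\le R^{16d}e^{-h_i}\,\Psi(t+\rho).$$

Apply this at $t=r,r+\rho,\dots$, using monotonicity of $\Psi$ at the at most two exceptional values. This gains at least $(R-5r)/\rho-2$ factors $R^{16d}e^{-h_i}$. By (13), one of them absorbs the final bound $\Psi(R)\le R^{14d}$. Since
$$\frac{R-5r}{\rho}-3\ge b_{i+1}\Big(1-\frac6{b_i}\Big),$$
we obtain $\Psi(r)\le e^{-h_{i+1}}$. Thus $Q_R$ is good.

By independence and (9),
$$q_{i+1}\le C_1^216^{di}q_i^2+R_{i+1}^{-4d}.$$
The claim follows with $\delta=16^{-d}/(4C_1^2)$. ∎

In a bar, for large $i$, the ball $Q_{R_i}$ is a segment of $N=2R_i+1$ layers, and its core contains the middle layers. Let $y$ be an edge touching the right end. Apply (5) to $\sigma=G\delta_y$, with $U$ the left half of the segment. Together with (4), (9) and Lemma 3, this gives
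$$\|S_N\|\le R_i^Ce^{-h_i}$$
with probability tending to one. By (11) and (13), $\gamma_m\ge32d(\log L)/L\ge1/L$. This proves (3) and the first alternative of Theorem 2.

### 3.2 Tunnelling barriers

From here on $V_e$ has density at most $\varrho$. This covers Theorem 1 and the second alternative of Theorem 2. Since $\gamma_m\le C$, we may assume that $\lambda=\min(W,L)$ exceeds a large constant.

Let $\Lambda$ be the full edge set of a torus, with $n\le W^{3d}$ edges. Put $G=G_\Lambda$ and $\kappa=C_2\log(\varrho W)$. If $C_2$ is large, Lemma 1 gives an event $\mathcal E$ of probability at least $1-W^{-6}$ on which

- $\|G\|\le e^\kappa$;
- $|G(u,w)|\ge e^{-\kappa}|G(u,v)G(v,w)|$ for all distinct $u,v,w$;
- $|G(u,v)|\ge e^{-\kappa}$ for all adjacent $u,v$.

We take $C_2$ large enough that $e^\kappa$ also exceeds the factors $C\sqrt n$ appearing below. Define
$$T(u,v)=\kappa-\log|G(u,v)|\quad(u\ne v),\qquad T(u,u)=0.$$
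On $\mathcal E$, the function $T$ is nonnegative, symmetric and satisfies the triangle inequality. Adjacent edges have $T\le2\kappa$. For sets, $T(X,Y)$ denotes the minimum over pairs.

We use Reimer's inequality [9] in the following form [15]. Let $\mathcal A\subset\mathbb R^n$ be a Borel set, and take any product probability measure. The probability that there are $j$ disjoint sets of coordinates, the values on each of which alone force $\mathcal A$, is at most $\mathbb P(\mathcal A)^j$.

**Lemma 4.** *Let $X,Y\subset\Lambda$ be disjoint and let $t\ge0$. If $\mathbb P(T(X,Y)\le t)\ge p\ge2W^{-6}$, then for every integer $j\ge1$,*
$$\mathbb P\big(\mathcal E\cap\{T(X,Y)\ge2j(t+7\kappa)\}\big)\le(1-p/2)^j .$$

*Proof.* A *barrier* is a pair of edge sets $(U,S)$ with the following properties. We have $X\subset U$, neither set meets $Y$, and for each $u\in\partial U$ there is a vector $\varphi_u$ supported in $S$ with
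$$\|A\varphi_u-\delta_u\|<e^{-t-3\kappa}.$$
Whether a given pair is a barrier depends only on the springs in $S$. Let $\mathcal A$ be the event that some barrier exists. It is an open set.

*A barrier blocks transmission.* Suppose $(U,S)$ is a barrier and $\mathcal E$ holds. We have
$$G\delta_u=\varphi_u-G(A\varphi_u-\delta_u),$$
and $\varphi_u$ vanishes on $Y$. Thus $|G(u,y)|\le e^{-t-2\kappa}$ for $u\in\partial U$ and $y\in Y$. Applying (5) to $\sigma=G\delta_y$ gives $|G(x,y)|\le e^{-t}$ for $x\in X$. Hence $T(X,Y)>t$, and so
$$\mathbb P(\mathcal A)\le1-p+W^{-6}\le1-p/2 .$$

*A long passage time produces many barriers.* Put $w=t+7\kappa$, and suppose that $\mathcal E$ holds and $T(X,Y)\ge2jw$. With $f(v)=T(X,v)$, define for $1\le i\le j$
$$U_i=\{f\le(2i-1)w\},\qquad S_i=\{|f-(2i-1)w|<w\}.$$
These sets avoid $Y$, and the $S_i$ are disjoint.

If $u\in\partial U_i$, then $|f(u)-(2i-1)w|\le2\kappa$. For $v\notin S_i$, the triangle inequality gives $T(u,v)\ge w-2\kappa$, that is, $|G(u,v)|\le e^{-t-4\kappa}$. Therefore $\varphi_u=1_{S_i}G\delta_u$ satisfies
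$$\|A\varphi_u-\delta_u\|=\|A1_{S_i^c}G\delta_u\|\le C\sqrt n\,e^{-t-4\kappa}<e^{-t-3\kappa}.$$

Each $(U_i,S_i)$ is thus a barrier. So $\mathcal A$ is forced by $j$ disjoint sets of springs, and Reimer's inequality applies. ∎

### 3.3 Absence of the anomalous localized phase

We begin on the cubic torus $(\mathbb Z/W\mathbb Z)^d$, where all axes are equivalent. Put $r_*=\lfloor\lambda/10\rfloor$.

**Lemma 5.** *On the cubic torus, with probability at least $1-2W^{-6}$, the event $\mathcal E$ holds and any two edges in a common ball of radius $r_*$ satisfy*
$$T(u,v)\le D:=\kappa\,(\log W)\,e^{C\sqrt{\log r_*}}.$$

*Proof. Step 1: connections that are not too rare.* Let $\ell\ge r_0$ and $3\ell\le r\le r_*$ be integers. We claim that some lattice vector $z$ with $|z|=r$ satisfies
$$\mathbb P\big(T(Q_\ell(0),Q_\ell(z))\le4\kappa\big)\ge c(\ell/r)^{2d}.\tag{14}$$

Cover $Q_{r/8}$ by at most $C(r/\ell)^d$ balls $Q_\ell(x)$ with $|x|\le r$. Suppose that $T(Q_\ell(x),\partial Q_r(x))>4\kappa$ for all of them, and that (10) holds for $Q_{3r}$.

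For $u\in Q_\ell(x)$, apply (5) in the domain $Q_{3r}$, with $U=Q_r(x)$ and $\sigma$ the torus Green's function with source $u$. For $v$ in the rim of $Q_{3r}$ this gives
$$|G^\varepsilon_{Q_{3r}}(v,u)|\le2(3r)^{7d}\,C\sqrt n\,e^{-3\kappa}\le\tfrac12(3r)^{-200d}.$$
By (10), $Q_{3r}$ is then insulating.

Since $3r<L$, this ball fails to be insulating with probability more than $\delta$. Estimate (10) fails with probability at most $\delta/2$. A union bound and translation invariance yield
$$\mathbb P\big(T(Q_\ell,\partial Q_r)\le4\kappa\big)\ge c(\ell/r)^d.$$
Covering $\partial Q_r$ by $C(r/\ell)^d$ balls $Q_\ell(z)$ with $|z|=r$ proves (14).

*Step 2: amplification.* Put $b=\lceil e^{\sqrt{\log r_*}}\rceil$, $\ell_0=r_0$ and $\ell_{i+1}=\min(b\ell_i,r_*)$. The sequence reaches $r_*$ in at most $1+\sqrt{\log r_*}$ steps.

For each $i$ and each integer $r\in[3\ell_i,\ell_{i+1}]$, take the vector $z$ of (14) with $\ell=\ell_i$. Apply Lemma 4 with $p=cb^{-2d}$ and $j=\lceil Cb^{2d}\log W\rceil$. There are at most $CW^{d+2}$ choices of $i$, $r$, a vertex $x$ and a cubic symmetry $g$. Hence, with probability at least $1-2W^{-6}$, the event $\mathcal E$ holds and for all these choices
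$$T\big(Q_{\ell_i}(x),Q_{\ell_i}(x+gz)\big)\le\tau:=Cb^{2d}\kappa\log W .\tag{15}$$

*Step 3: joining the connections.* Work on this event. Let $D_i$ be the largest value of $T$ between two edges in a common ball of radius $\ell_i$. Moving through adjacent edges shows that $D_0\le C\kappa$.

By (15), a displacement by $gz$ costs at most $\tau+2D_i$. Since $|z|=r$, two suitable images of $z$ add up to a displacement of length exactly $2r$ along any prescribed axis, in either direction.

Consider an axial displacement of length at most $2\ell_{i+1}$. If its length is at least $6\ell_i$, it consists of one such move and at most one unit step. If it is shorter, it consists of a bounded number of moves within balls of radius $\ell_i$. Treating the $d$ axes in turn, we obtain
$$D_{i+1}\le C(\tau+D_i).$$
Iteration proves the lemma. ∎

We now pass to the bar. Let $N=W^{d+1}$, and close $2N+2$ layers into a ring. The results of section 3.2 apply to this ring.

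Put $r=r_*-2$. Fix an edge $u$, and let $U$ be the slab of edges whose longitudinal coordinate is within $r$ of that of $u$. The set $U\cup\partial U$ also embeds in the cubic torus, and we give it the same springs there.

With the probability stated in Lemma 5, some edge $y\notin U$ of the cubic torus has $T(u,y)\le D$. Apply (5) in the cubic torus, with $\sigma$ the Green's function of the ring with source $u$. Evaluation at $y$ gives
$$e^{\kappa-D}\le e^{2\kappa}\max_{\partial U}|\sigma|.$$
Thus, on the ring, $T(u,\partial U)\le D+2\kappa$ with probability at least $2/3$.

The set $\partial U$ has a left part and a right part, exchanged by a reflection that fixes $u$. Denote the right part by $Y(u)$. Then
$$\mathbb P\big(T(u,Y(u))\le D+2\kappa\big)\ge\tfrac13 .$$
Use Lemma 4 with $j=\lceil C\log W\rceil$ and take a union bound over $u$. With probability at least $1-2W^{-6}$, the event $\mathcal E$ holds on the ring and
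$$T(u,Y(u))\le CD\log W\qquad\text{for every }u.\tag{16}$$

Let $F_0$ and $F_1$ be the sets of edges touching layers $0$ and $N+1$. Each move in (16) advances by between $r-1$ and $r+1$ layers. Chaining these moves, and finishing with $O(r)$ adjacent steps, gives
$$T(F_0,F_1)\le\Theta:=CND(\log W)/r .$$

Removing $F=F_0\cup F_1$ leaves two independent segments of $N$ layers, with end-to-end blocks $S_N$ and $S_N'$. Write $G_{FF}=Z^{-1}$. By (4) and the Schur formula,
$$\|Z_{F_0F_1}\|\le\omega^2(\|S_N\|+\|S'_N\|).$$
The identity $[1_{F_0},Z^{-1}]=Z^{-1}[Z,1_{F_0}]Z^{-1}$ then gives
$$e^{-\Theta}\le\|G_{F_0F_1}\|\le e^{2\kappa}\omega^2(\|S_N\|+\|S'_N\|).$$
By independence, $-\log\|S_N\|\le\Theta+C\kappa$ except with probability $2W^{-3}$.

On the exceptional event, (11) gives $-\log\|S_N\|\le CN+C\log(2+\|G_{\Lambda_N}\|)$. Using Lemma 1(1), we conclude that
$$a_N\le\Theta+C\kappa+CNW^{-3}.$$
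Since $m/N=W^{-2}$, inequality (12) yields
$$\xi_W\ge\frac{\lambda\,e^{-C\sqrt{\log\lambda}}}{\log(\varrho W)\,(\log W)^2}.\tag{17}$$

For $L=\infty$ and $\varrho=C/\varepsilon$, this is the second alternative of Theorem 2. For a bounded density, it proves (2) whenever $\log W\le C(\log\lambda)^2$. This includes all $W\le L$, and hence the whole case $L=\infty$.

### 3.4 Very wide bars near the transition

It remains to remove the powers of $\log W$ from (17) when $\nu$ has a bounded density and $W$ is much larger than a large finite $L$.

In section 3.1 take $i=\lceil2\log_2L\rceil$ and $R=R_i$. Then
$$L^3\le R\le e^{C(\log L)^2},\qquad q_i\le L^{-2},\qquad h_i\ge R/L,$$
and the core of $Q_R$ contains $Q_L$. Widths $W\le3R$ are already covered, so let $W>3R$.

Put $r=\lfloor L/10\rfloor-2$. Let $u$ be a transverse edge at a vertex $x$, and let $u'$ be its translate by $r$ layers. Apply Lemma 5 to the cubic torus of side $3R$. Except with probability $L^{-2}$, its Green's function satisfies
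$$|G(u,u')|\ge e^{-D},\qquad D\le e^{C\sqrt{\log L}}.$$

Let $\Lambda$ be any finite edge set containing $Q_{R+1}(x)$. By (6), Lemma 3 and Lemma 1(1), except with probability $CL^{-2}$,
$$|G_\Lambda(u,u')-G_{Q_R(x)}(u,u')|\le R^Ce^{-R/L}\le\tfrac14e^{-D}.$$
Use this both for the torus and for a long segment $\Lambda_N$ of the bar, with the same springs in $Q_R(x)$. Write $X(u,v)=-\log|G_{\Lambda_N}(u,v)|$. If $x$ is more than $R+1$ layers from the ends, we obtain
$$\mathbb P\big(X(u,u')>D+1\big)\le CL^{-2}.$$

By Lemma 1(2), the triangle inequality for $X$ holds up to an error with bounded second moment. By Lemma 1(3), the positive part of $X$ on adjacent edges also has bounded second moment. Both bounds are uniform in $W$ and $N$.

Following a path of adjacent edges, we see that the positive part of $X(u,u')$ has second moment at most $CL^2$. The Cauchy–Schwarz inequality gives $\mathbb EX(u,u')\le D+C$.

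Now chain these steps between transverse edges $u_0$ and $u_1$ in the first and last layers, using adjacent steps near the ends:
$$\mathbb EX(u_0,u_1)\le N(D+C)/r+CR .$$
By (4), $|G_{\Lambda_N}(u_0,u_1)|\le C\|S_N\|$. Letting $N\to\infty$ in (12) gives $1/\xi_W\le(D+C)/r$. This completes the proof of Theorem 1. ∎

## 4 Conductance and binary springs

For springs with a bounded density, Theorem 1 has three direct consequences.

**One bar can certify localization.** Suppose that $\xi_W<We^{-C\sqrt{\log W}}$ at a single width, with the constant of (2). Then $L<W$, and
$$\xi_{W'}\le L\le\xi_W\,e^{C\sqrt{\log W}}\qquad\text{for every }W'\ge3W .$$
A power law with $\beta<1$ must therefore end in saturation or cross over to at least nearly linear growth.

**The two localization lengths have the same exponent.** Suppose $L(\omega)\to\infty$ through finite values as $\omega$ approaches a positive transition frequency. Then $\log\xi_W/\log L\to1$, uniformly in $W\ge3L$. If either length diverges with a critical exponent, the other diverges with the same one.

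**The conductance cannot decay as a stretched exponential.** The conductance of a cube used in [2] is $g_W=\sum_j\cosh^{-2}(\gamma_jW)$. It lies between $e^{-2W/\xi_W}$ and $4me^{-2W/\xi_W}$. At every frequency, therefore, one of the bounds
$$g_W\le4W^{d-1}e^{-2W/L},\qquad g_W\ge\exp\big(-2e^{C\sqrt{\log W}}\big)$$
holds for all large $W$.

The computations of [2] used the binary law $\mathbb P(k=0.1)=0.8$, $\mathbb P(k=1)=0.2$. Theorem 1 covers every fixed smoothing of this law, however narrow. Theorem 2 applies to the law itself. At almost every frequency, either the unperturbed $\xi_W$ is bounded, or noise of size $\varepsilon=e^{-W^\alpha}$ gives
$$\xi_W^\varepsilon\ge W^{1-\alpha-o(1)}\qquad\text{for each fixed }0<\alpha<1 .$$
An anomalous phase of the binary model would thus be destroyed by a perturbation smaller than every inverse power of $W$.

We have not proved the lower bound for binary springs at $\varepsilon=0$. The missing ingredient is an analogue of Lemma 1(2) and (3), which exclude accurate cancellations in the Green's function.

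## 5 Conclusions

For springs with a bounded density, there is no interval of anomalous localization between the insulating and conducting regimes, and not even a single frequency with $\xi_W\sim W^\beta$, $0<\beta<1$. On the localized side, the length measured by transfer matrices agrees with the finite-size length up to a factor smaller than any power.

These statements are asymptotic. They do not contradict the data of [2] at $W\le16$, only their extrapolation to a new phase. They also do not locate the transition or establish diffusion beyond it. The natural next steps are to remove the noise from Theorem 2 and to improve the bound $We^{-C\sqrt{\log W}}$ to the expected $cW$.

## References

1. J.-L. Pichard and G. Sarma, J. Phys. C **14**, L127 (1981); A. MacKinnon and B. Kramer, Z. Phys. B **53**, 1 (1983).
2. O. Gat and Z. Olami, *Transport properties and phase diagram of the disordered lattice vibration model*, arXiv:cond-mat/9911409.
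3. S. D. Pinski, W. Schirmacher, T. Whall and R. A. Römer, *Localization-delocalization transition for disordered cubic harmonic lattices*, arXiv:1205.0664.
4. M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).
5. F. Germinet and A. Klein, Duke Math. J. **124**, 309 (2004).
6. J. Bourgain, arXiv:1305.0176; I. Binder, M. Goldstein and M. Voda, arXiv:1310.0514.
7. H. Schulz-Baldes, *Perturbation theory for Lyapunov exponents of an Anderson model on a strip*, arXiv:math-ph/0405018.
8. OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder* and *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprints, github.com/openai/math (2026).
9. D. Reimer, Combin. Probab. Comput. **9**, 27 (2000).
10. L. Chayes, Helv. Phys. Acta **64**, 1055 (1991).
11. H. Kesten, Ann. Appl. Probab. **3**, 296 (1993), Remark 3; see the account in M. Damron, W.-K. Lam and X. Wang, arXiv:1505.07544.
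12. J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); F. Germinet and A. Klein, Commun. Math. Phys. **222**, 415 (2001).
13. F. Wegner, Z. Phys. B **44**, 9 (1981).
14. J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
15. R. Arratia, S. Garibaldi and A. W. Hales, *The van den Berg–Kesten–Reimer operator and inequality for infinite spaces*, arXiv:1508.05337.
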